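\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\rR}{{\mathcal R}}
\newcommand{\zZ}{{\mathcal Z}}
\newcommand{\Ehr}{{\rm Ehr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
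\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Matrix Ehrhart-Zeta duality]{Matrix Ehrhart-Zeta duality and other conjectures on preorder polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classifications}: 52B20, 05A15, 06A07}
\thanks{\textit{Key words and phrases}. Preorder, arbor, Ehrhart polynomial, zeta polynomial, flag simplicial polytope, $M$-triangle.}

\begin{abstract}
The Ehrhart-Zeta duality of Athanasiadis and Chapoton for preorder polytopes is extended to an explicit multivariate formula which is symmetric in a preorder and its dual. Their conjectured matrix duality is a special case. The formula is derived from a transformation identity for lattice points with arbitrary coordinatewise weights. Their other open conjectures are decided as well. Those on the $q$-zeta polynomial, on polar reflexive polytopes and on the symmetry of the transmuted $M$-triangle are proven, and the posets of lattice points are shown to be shellable. Those on the existence of a graded lattice and of a flag simplicial polytope are disproven, although the latter is shown to hold for all arbors. Chapoton's conjecture that Ehrhart polynomials of arbor polytopes are real-rooted is also disproven.
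\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Preorder polytopes were introduced by Athanasiadis and Chapoton \cite{AC26} as a generalization of the arbor polytopes of \cite{Cha25b}. This paper strengthens their main enumerative theorem. We begin with the definition, in slightly greater generality; terminology is collected in Section~\ref{sec:pre}. Let $\tau$ be a preorder on an $n$-element set $E$ and write $\bx(I)=\sum_{e\in I}x_e$. For $\bv\in\NN^E$ we set
\[ \qQ_\tau(\bv)=\{\bx\in\RR_{\ge0}^E : \bx(I)\le\bv(I) \text{ for every order ideal $I$ of $\tau$}\} \]
and denote by $P_\tau(\bv)$ the set of lattice points of $\qQ_\tau(\bv)$, ordered coordinatewise. For $\bv=\one=(1,\dots,1)$ these are the \emph{preorder polytope} $\qQ_\tau$ and its poset of lattice points $P_\tau$. The dual preorder is denoted by $\tau^\ast$. The following result is called \emph{Ehrhart-Zeta duality}.

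\begin{theorem}[{\cite[Theorem~1.5(b)]{AC26}}] \label{thm:AC}
The identity $\Ehr(\qQ_\tau,t)=\zZ(P_{\tau^\ast},t+1)$ holds for every preorder $\tau$.
\end{theorem}

Let $\nabla_\tau(k,\ell)$ be the number of $k$-element multichains of lattice points of $\ell\qQ_\tau$. Theorem~\ref{thm:AC} is the case $k=1$ of the first conjecture below, which was established for chains in \cite[Proposition~4.3]{AC26}. The second conjecture is one of those which motivated the study of preorder polytopes.

\begin{conjecture}[{\cite[Conjecture~4.2]{AC26}}] \label{conj:matrix}
We have $\nabla_\tau(k,\ell)=\nabla_{\tau^\ast}(\ell,k)$ for every preorder $\tau$ and all $k,\ell\in\NN$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~3.2]{Cha25b}, \cite[Conjecture~1.2]{AC26}}] \label{conj:roots}
The Ehrhart polynomial of an arbor polytope has all its roots in the real interval $[-1,0]$.
\end{conjecture}

Our main result proves Conjecture~\ref{conj:matrix} with $k$ and $\ell$ replaced by arbitrary vectors and with an additional statistic. For $\bu,\bv\in\NN^E$, consider the arrays of nonnegative integers which have one row of length $u_e$ for each $e\in E$ and whose vector of row sums lies in $P_\tau(\bv)$. Let $\nabla_\tau(\bu,\bv;t)$ be the polynomial which enumerates these arrays by the number of nonzero entries. Recording the successive differences of a multichain as columns shows that $\nabla_\tau(k\one,\ell\one;1)=\nabla_\tau(k,\ell)$. Moreover, $\nabla_\tau(\one,\one;t)$ is the \emph{$h$-polynomial} $h(\tau,t)$ of \cite{AC26}.

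\begin{theorem} \label{thm:main}
Let $\tau$ be a preorder on an $n$-element set $E$.
\begin{itemize}
\item[{\rm (a)}] For all $\bu,\bv\in\NN^E$,
\[ \nabla_\tau(\bu,\bv;t)=\sum_{\ba,\bb}t^{|\ba|}\prod_{e\in E}\binom{u_e}{a_e}\binom{v_e}{b_e}=\nabla_{\tau^\ast}(\bv,\bu;t), \]
where the sum ranges over all $\ba,\bb\in\NN^E$ such that $|\ba|=|\bb|$ and $\ba(I)\le\bb(I)$ for every order ideal $I$ of $\tau$. In particular, Conjecture~\ref{conj:matrix} is true.
\item[{\rm (b)}] The number $\nabla_\tau(k,\ell)$ counts the $0/1$ matrices with row set $E$ and $k+\ell$ columns which contain $\ell n$ ones in all and at most $\ell|I|$ ones in the rows of each order ideal $I$.
\end{itemize}
\end{theorem}

We deduce this from an identity in which the coordinates carry arbitrary weights.

\begin{theorem} \label{thm:weights}
Let $\tau$ be a preorder on $E$ and $\bv\in\NN^E$. For $e\in E$, let $F_e(z)$ be a formal power series over a commutative ring and set $G_e(z)=(1+z)^{v_e}F_e(z/(1+z))$. Then
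\[ \sum_{\bx\in P_\tau(\bv)}(1+w)^{|\bv|-|\bx|}\prod_{e\in E}[z^{x_e}]F_e(z)
=\sum_{\bm\in P_\tau(\bv)}w^{|\bv|-|\bm|}\prod_{e\in E}[z^{m_e}]G_e(z). \]
\end{theorem}

The closest earlier results are the following. For $\bu=\bv=\one$, the symmetry in Theorem~\ref{thm:main}(a) is due to Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW26} and the formula appears in \cite{Tha26a,Zho26}. For $t=1$ and $\bu=\one$, an equivalent formula is contained in \cite[Theorem~3]{Tha26b}. Zhong \cite[Section~3]{Zho26} proved Theorem~\ref{thm:weights} for arbors when $\bv=\one$ and $F_e=1+t_ez/(1-z)$. The results for general preorders rest on theorems about bipartite graphs, going back to Postnikov \cite{Pos09}, Oh \cite{Oh13} and Ohsugi--Tsuchiya \cite{OT20}. Theorem~\ref{thm:main}(a) can also be reached by applying \cite[Theorem~2]{Tha26a} to a bipartite graph with $u_e$ copies of each $e$ on one side and $v_e$ copies on the other. Our proof is elementary and uses none of these results, nor Theorem~\ref{thm:AC}.

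Several conjectures of \cite{AC26} have been settled recently. Conjectures~4.4, 4.8 and~7.2 were proven in \cite{Tha26b}, Conjectures~5.1(a,b) and~5.2 in \cite{Tha26a,Zho26}, Conjecture~5.1(c) (hence~1.1) in \cite{Tha26a}, Conjecture~5.4 in \cite{DHLTW26} and Conjecture~6.3 in \cite{Luo26}. Conjecture~5.3, on the real-rootedness of $h(\tau,t)$, was disproven by Patel (see \cite{Zho26}) and by Thawinrak \cite{Tha26a}; Patel's example is not an arbor. Together with Theorem~\ref{thm:main}, the next two theorems decide all other numbered conjectures and questions of \cite{AC26}. The objects involved are defined in the relevant sections.

\begin{theorem} \label{thm:true}
For every preorder $\tau$ of size $n$:
\begin{itemize}
\item[{\rm (a)}] $\zZ_q(P_\tau,[-1]_q)=(-1)^n\sum_{\ba\in\Max(P_\tau)}q^{-|\supp(\ba)|}$ \ {\rm \cite[Conjecture~4.9]{AC26}}.
\item[{\rm (b)}] $P_\tau$ is shellable, hence Cohen--Macaulay \ {\rm \cite[Question~4.6]{AC26}}.
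\item[{\rm (c)}] $h^\ast(\rR^\vee_\tau,t)=h^\ast(\rR^\vee_{\tau^\ast},t)$ \ {\rm \cite[Conjecture~6.2]{AC26}}.
\item[{\rm (d)}] $(xy)^n\,\overline{M}_{P_\tau}(1/x,1/y)=\overline{M}_{P_\tau}(y,x)$ \ {\rm \cite[Conjecture~8.2]{AC26}}.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm:false}
Conjecture~\ref{conj:roots} and {\rm \cite[Conjectures~5.1(d) and~8.1]{AC26}} are false. More precisely:
\begin{itemize}
\item[{\rm (a)}] There are arbors $\sigma$ for which both $\Ehr(\qQ_\sigma,t)$ and $h(\sigma,t)$ have nonreal roots.
\item[{\rm (b)}] There is a poset $\tau$ of size $114$ for which $h(\tau,t)$ is not the $h$-polynomial of any flag simplicial complex of dimension $113$.
\item[{\rm (c)}] There is an arbor $\sigma$ of size $3$ for which $\overline{M}_{P_\sigma}$ is not the $M$-triangle of any graded lattice.
\end{itemize}
\end{theorem}

In contrast to part (b), a flag simplicial polytope with $h$-polynomial $h(\tau,t)$ does exist for every crown-free preorder, and thus for every arbor (Theorem~\ref{thm:flag}).

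The paper is organized as follows. Section~\ref{sec:pre} fixes notation. Section~\ref{sec:weights} proves Theorem~\ref{thm:weights}. Section~\ref{sec:Ehrhart} deduces Theorem~\ref{thm:main} and treats roots of Ehrhart polynomials, the $q$-zeta polynomial and shellability. Sections~\ref{sec:flag}, \ref{sec:reflexive} and~\ref{sec:M} deal with flag complexes, reflexive polytopes and the $M$-triangle, respectively.

\section{Preliminaries}
\label{sec:pre}

This section records the conventions used in the sequel and one elementary fact.

\subsection{Notation}
We let $\NN=\{0,1,2,\dots\}$ and write $(\be_e)_{e\in E}$ for the standard basis of $\RR^E$. For $\bx\in\RR^E$ we set $|\bx|=\bx(E)$ and $\supp(\bx)=\{e: x_e\ne0\}$. The coefficient of $z^j$ in $F(z)$ is $[z^j]F(z)$, and $\binom{d}{c}=[z^c](1+z)^d$ for every $d$, possibly negative.

The Ehrhart polynomial $\Ehr(\qQ,m)$ counts the lattice points of $m\qQ$, and $\sum_{m\ge0}\Ehr(\qQ,m)t^m=h^\ast(\qQ,t)/(1-t)^{\dim\qQ+1}$. The zeta polynomial $\zZ(P,m+1)$ counts the $m$-element multichains of a poset $P$. The $h$-polynomial of an $(n-1)$-dimensional simplicial complex $\Delta$ is $h(\Delta,t)=\sum_{F\in\Delta}t^{|F|}(1-t)^{n-|F|}$. The complex is \emph{flag} if its faces are the independent sets of some graph.

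\subsection{Preorders}
A \emph{preorder} is a reflexive and transitive relation $\le$ on a nonempty finite set $E$; its \emph{size} is $|E|$. Its \emph{vertices} are the classes of the equivalence relation $e\le f\le e$, and they inherit a partial order $\preceq$. The preorder is a \emph{chain} if $\preceq$ is total. It is an \emph{arbor} if the Hasse diagram of $\preceq$ is a tree with a maximum element, called the root. \emph{Order ideals} are the downward closed subsets of $E$. Their complements are the order ideals of $\tau^\ast$. Our running example is the arbor $\tau_0$ on $\{1,2,3\}$ whose only strict relations are $1<3$ and $2<3$.

\subsection{Maximal lattice points}
\label{sec:max}
Call an order ideal $I$ \emph{tight} for $\bx\in P_\tau(\bv)$ if $\bx(I)=\bv(I)$. Since
\begin{equation} \label{eq:modular}
\bc(I)+\bc(J)=\bc(I\cup J)+\bc(I\cap J)
\end{equation}
for every vector $\bc$, unions and intersections of tight ideals are tight. If $\bx$ is maximal, then every $e\in E$ lies in a tight ideal, so $E$ is tight. Hence the set $\Max(P_\tau(\bv))$ of maximal elements consists of the points with $|\bx|=|\bv|$. For a power series $G(z)$ we set
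\[ \langle G\rangle_\tau=\sum_{\ba\in\Max(P_\tau)}\ \prod_{e\in E}[z^{a_e}]G(z). \]

\section{Weighted lattice points}
\label{sec:weights}

This section proves Theorem~\ref{thm:weights}. Let $K_\tau$ be the set of $\bc\in\ZZ^E$ with $\bc(I)\le0$ for every order ideal $I$ of $\tau$, and let $\chi_\tau$ be its indicator function.

\subsection{Reduction to chains}
The following lemma is a simple instance of the valuative relations familiar from the theory of polymatroids; compare \cite{DF10}.

\begin{lemma} \label{lem:chains}
The function $\chi_\tau$ is an integer linear combination of the functions $\chi_\pi$, where $\pi$ ranges over the chains on $E$.
\end{lemma}

\begin{proof}
We use induction on the number of incomparable pairs. Suppose that $e$ and $f$ are incomparable. Let $\tau_1,\tau_2,\tau_3$ be the preorders generated by $\tau$ together with $e\le f$, with $f\le e$ and with both relations, respectively. The ideals of $\tau_3$ are the ideals of $\tau$ which contain both or neither of $e,f$. Those of $\tau_1$ include, in addition, the ideals of $\tau$ containing $e$ but not $f$, and symmetrically for $\tau_2$. Thus $K_\tau=K_{\tau_1}\cap K_{\tau_2}$ and $K_{\tau_3}\supseteq K_{\tau_1}\cup K_{\tau_2}$.

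Suppose that $\bc\in K_{\tau_3}$ lies in neither $K_{\tau_1}$ nor $K_{\tau_2}$. Then $\bc(I)>0$ and $\bc(J)>0$ for ideals $I,J$ of $\tau$ with $e\in I\smallsetminus J$ and $f\in J\smallsetminus I$. This contradicts \eqref{eq:modular}, since $I\cup J$ and $I\cap J$ are ideals of $\tau_3$. Hence $K_{\tau_3}=K_{\tau_1}\cup K_{\tau_2}$ and $\chi_\tau=\chi_{\tau_1}+\chi_{\tau_2}-\chi_{\tau_3}$.
\end{proof}

\subsection{The transformation identity}

\begin{lemma} \label{lem:kernel}
For every $\bd\in\ZZ^E$ with $|\bd|\ge0$,
\[ \sum_{\bc\in\NN^E,\ |\bc|\le|\bd|}\chi_\tau(\bc-\bd)\,w^{|\bd|-|\bc|}\prod_{e\in E}\binom{d_e}{c_e}=\chi_\tau(-\bd)\,(1+w)^{|\bd|}. \]
\end{lemma}

\begin{proof}
Both sides are linear in $\chi_\tau$. By Lemma~\ref{lem:chains} we may assume that $\tau$ is a chain, with ideals $\varnothing=I_0\subset I_1\subset\cdots\subset I_p=E$. If $\bd(I_j)<0$ for some $j$, both sides vanish. Otherwise we claim that
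\[ \sum_{\bc}z^{\bc(I_j)}\prod_{e\in I_j}\binom{d_e}{c_e}=(1+z)^{\bd(I_j)} \]
for $0\le j\le p$, where $\bc\in\NN^{I_j}$ is subject to $\bc(I_i)\le\bd(I_i)$ for all $i\le j$. To pass from $j-1$ to $j$ one multiplies by $\prod_{e\in I_j\smallsetminus I_{j-1}}(1+z)^{d_e}$ and discards the terms of degree greater than $\bd(I_j)$. The product is $(1+z)^{\bd(I_j)}$, a polynomial of degree $\bd(I_j)$, so nothing is discarded. This proves the claim. Now take $j=p$ and $z=1/w$, and multiply by $w^{|\bd|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Write $F_e(z)=\sum_jf_e(j)z^j$. Then $G_e(z)=\sum_jf_e(j)z^j(1+z)^{v_e-j}$, so that
\[ [z^m]G_e(z)=\sum_{j=0}^mf_e(j)\binom{v_e-j}{m-j}. \]
Substitute this in the right-hand side of the theorem and collect the multiples of $\prod_ef_e(x_e)$, for $\bx\in\NN^E$ with $|\bx|\le|\bv|$. Setting $\bc=\bm-\bx$ and $\bd=\bv-\bx$, we find that the coefficient is the left-hand side of Lemma~\ref{lem:kernel}. It therefore equals $(1+w)^{|\bv|-|\bx|}$ if $\bx\in P_\tau(\bv)$, and zero otherwise.
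\end{proof}

For $w=0$ only the maximal elements contribute to the right-hand side. In particular, for every power series $F$,
\begin{equation} \label{eq:transfer}
\sum_{\bx\in P_\tau}\ \prod_{e\in E}[z^{x_e}]F(z)=\Big\langle(1+z)\,F\Big(\frac{z}{1+z}\Big)\Big\rangle_\tau.
\end{equation}

\section{Ehrhart theory}
\label{sec:Ehrhart}

This section proves Theorem~\ref{thm:main}, Theorem~\ref{thm:false}(a) and the first two parts of Theorem~\ref{thm:true}.

\subsection{Matrix Ehrhart-Zeta duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $F_e(z)=(1+tz/(1-z))^{u_e}$ enumerates rows of length $u_e$ by their sum and their number of nonzero entries. The corresponding series $G_e$ is $(1+tz)^{u_e}(1+z)^{v_e}$. Theorem~\ref{thm:weights} with $w=0$ gives
\begin{equation} \label{eq:nabla}
\nabla_\tau(\bu,\bv;t)=\sum_{\bm\in\Max(P_\tau(\bv))}\ \prod_{e\in E}[z^{m_e}]\,(1+tz)^{u_e}(1+z)^{v_e}.
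\end{equation}
For $t=1$, $\bu=k\one$ and $\bv=\ell\one$ the product is $\prod_e\binom{k+\ell}{m_e}$, and part (b) follows.

In general, choose the term $\binom{u_e}{a_e}t^{a_e}z^{a_e}$ from the first factor and the term $\binom{v_e}{b_e}z^{v_e-b_e}$ from the second. Then $\bm-\bv=\ba-\bb$, so $\bm\in\Max(P_\tau(\bv))$ if and only if $|\ba|=|\bb|$ and $\ba(I)\le\bb(I)$ for all ideals $I$ of $\tau$. This is the first equality of part (a). When $|\ba|=|\bb|$, the inequality $\ba(I)\le\bb(I)$ is equivalent to $\bb(E\smallsetminus I)\le\ba(E\smallsetminus I)$. Hence interchanging $\ba$ and $\bb$ gives the second equality.
\end{proof}

In terms of the matrices of part (b), Conjecture~\ref{conj:matrix} is realized by interchanging zeros and ones.

\begin{example}
The maximal elements of $P_{\tau_0}$ are $(1,1,1)$, $(1,0,2)$, $(0,1,2)$ and $(0,0,3)$. Thus $\nabla_{\tau_0}(2,1)=27+9+9+1=46$. This is the value at $t=2$ of $\Ehr(\qQ_{\tau_0^\ast},t)=1+23t/6+5t^2+13t^3/6$.
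\end{example}

Equation~\eqref{eq:nabla} and duality recover two known formulas \cite{Tha26b,Tha26a,Zho26} which we will need:
\begin{gather}
\Ehr(\qQ_\tau,t)=\langle(1+z)^{t+1}\rangle_{\tau^\ast}, \label{eq:Ehr}\\
h(\tau,t)=\langle(1+z)(1+tz)\rangle_{\tau}=\langle(1+z)(1+tz)\rangle_{\tau^\ast}. \label{eq:h}
\end{gather}

\subsection{On the roots for arbors}
Let $\sigma_N$ be the following arbor of size $N+15$. The root has two elements and every other vertex has one. The children of the root are $N$ leaves and one further vertex. This vertex has six children, each of which has exactly one child, a leaf. Theorem~\ref{thm:false}(a) follows from the next statement.

\begin{proposition}
For all sufficiently large $N$, both $\Ehr(\qQ_{\sigma_N},t)$ and $h(\sigma_N,t)$ have nonreal roots.
\end{proposition}

\begin{proof}
Let $W(z)=\sum_jw_jz^j$, where $w_j\in\RR[s]$ and $w_0=1$. For an arbor $\sigma$ of size $n$ set
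\[ \Phi_\sigma(z)=\sum_{\ba}z^{|\ba|-n}\prod_{e}w_{a_e}, \]
summed over all $\ba\in\NN^E$ with $\ba(I)\ge|I|$ for every ideal $I$ of $\sigma$. The constant term of $\Phi_\sigma$ is $\langle W\rangle_{\sigma^\ast}$. Suppose that the root has $r$ elements and that its removal leaves the arbors $\rho_1,\dots,\rho_k$. The ideals other than $E$ are the unions of ideals of the $\rho_i$. Hence $\Phi_\sigma$ is obtained from $z^{-r}W^r\Phi_{\rho_1}\cdots\Phi_{\rho_k}$ by deleting the negative powers of $z$. (Similar recursions appear in \cite{Cha25b,Zho26}.) For a single element and for a chain of two single element vertices we get, respectively,
\[ A=\frac{W-1}{z}=\sum_jA_jz^j,\qquad B=\frac{WA-A_0}{z}=\sum_jB_jz^j. \]
Therefore
\[ \varphi_N(s):=\langle W\rangle_{\sigma_N^\ast}=[z^2]\,W^2A^NC,\qquad\text{where}\quad C=\frac{WB^6-B_0^6}{z}. \]

Assume that $B_0$ has a simple real root $s_0$ at which none of $A_0,A_1,B_1$ vanishes. Substitute $s=s_0+x/N$ and $z=y/N$, and put
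\[ \alpha=A_1(s_0)/A_0(s_0),\qquad\beta=B_1(s_0),\qquad\xi=B_0'(s_0)\,x/\beta. \]
As $N\to\infty$ we have $W\to1$, $(A/A_0)^N\to e^{\alpha y}$ and $NB\to\beta(\xi+y)$, and consequently $N^5C\to\beta^6\big((\xi+y)^6-\xi^6\big)/y$. Here the coefficient of each power of $y$ converges uniformly for $x$ in compact subsets of $\mathbb C$. Since $[z^2]=N^2[y^2]$, it follows that
\[ \frac{N^3\,\varphi_N(s_0+x/N)}{A_0(s_0+x/N)^N}\ \longrightarrow\ \beta^6\xi^3\,(20+15\alpha\xi+3\alpha^2\xi^2). \]
The quadratic factor has discriminant $-15\alpha^2<0$, and $\xi$ is a nonzero real multiple of $x$. By Hurwitz's theorem, $\varphi_N$ has a nonreal root for all large $N$.

It remains to check the assumption for the series in \eqref{eq:Ehr} and \eqref{eq:h}. For $W=(1+z)^s$ we have $A_0=s$, $A_1=\binom s2$ and $B_j=\binom{2s}{j+2}-\binom{s}{j+2}$, so that
\[ B_0=s(3s-1)/2,\qquad B_1=s(s-1)(7s-2)/6, \]
and we take $s_0=1/3$. For $W=(1+z)(1+sz)$ we have $A_0=1+s$, $A_1=s$, $B_0=1+3s+s^2$ and $B_1=2s(1+s)$, and we take either root of $B_0$.
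\end{proof}

\begin{remark}
Conjecture~\ref{conj:roots} would have implied that $h^\ast(\qQ_\sigma,t)$ is real-rooted. This weaker statement is true, even for all preorders \cite{Tha26b}.
\end{remark}

\subsection{On the $q$-zeta polynomial}
Let $[m]_q=(q^m-1)/(q-1)$. The $q$-zeta polynomial \cite{Cha25a} of $P_\tau$ is the polynomial $\zZ_q(P_\tau,t)$ over $\mathbb Q(q)$ whose value at $t=[m]_q$, for $m\ge2$, is the sum of $q^{|\bx_1|+\cdots+|\bx_{m-1}|}$ over all multichains $\bx_1\le\cdots\le\bx_{m-1}$. An element $\ba\in P_\tau$ covers exactly $|\supp(\ba)|$ elements, so Theorem~\ref{thm:true}(a) is the identity conjectured in \cite{AC26}. Its case $q=1$ follows from \cite{Tha26b} and \cite[Remark~4.10]{AC26}.

\begin{proof}[Proof of Theorem~\ref{thm:true}(a)]
Fixing the top element $\bx$ of a multichain, we get
\[ \zZ_q(P_\tau,[m]_q)=\sum_{\bx\in P_\tau}\ \prod_{e\in E}f(x_e),\qquad f(j)=q^j\prod_{i=1}^j\frac{1-q^{m-2+i}}{1-q^i}. \]
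Both sides are polynomials in $q^m$, so the formula remains valid for $m=-1$. In that case $f(0)=1$, $f(1)=-1-1/q$, $f(2)=1/q$ and $f(j)=0$ for $j\ge3$. Thus we may apply \eqref{eq:transfer} to $F(z)=(1-z)(1-z/q)$, for which
\[ (1+z)\,F\Big(\frac z{1+z}\Big)=1-\frac{z}{q(1+z)}=1+\frac1q\sum_{j\ge1}(-z)^j. \]
Each $\ba\in\Max(P_\tau)$ therefore contributes $(-1)^nq^{-|\supp(\ba)|}$.
\end{proof}

\subsection{Shellability}
We use the following consequence of the theory of recursive coatom orderings \cite[Theorems~3.2 and~5.1]{BW83}. Let $P$ be a graded poset with a minimum element $\hat0$, in which all intervals $[\hat0,a]$ are distributive lattices. Suppose that $\Max(P)$ is totally ordered so that, whenever $a'$ precedes $a$, some element covered both by $a$ and by a predecessor of $a$ lies weakly above all common lower bounds of $a$ and $a'$. Then $P$ is shellable. The verification is the usual exchange argument for polymatroids.

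\begin{proof}[Proof of Theorem~\ref{thm:true}(b)]
The poset $P_\tau$ is graded by Section~\ref{sec:max} and its intervals are products of chains. Let $E=\{1,\dots,n\}$ and list $\Max(P_\tau)$ in decreasing lexicographic order. Suppose that $\ba'$ precedes $\ba$ and that they first differ in position $i$, so that $a'_i>a_i$. Let $I$ be the smallest ideal which contains $i$ and is tight for $\ba$. Since $\ba'(I)\le\ba(I)$, there is $j\in I$ with $a'_j<a_j$, and necessarily $j>i$. Every tight ideal containing $i$ contains $j$, so $\ba+\be_i-\be_j$ belongs to $\Max(P_\tau)$. It precedes $\ba$, and both points cover $\ba-\be_j$. Finally, every common lower bound of $\ba$ and $\ba'$ is at most $\ba-\be_j$.
\end{proof}

\section{Lattice point enumeration}
\label{sec:flag}

This section concerns \cite[Conjecture~5.1(d)]{AC26}, according to which $h(\tau,t)$ is the $h$-polynomial of an $n$-dimensional flag simplicial polytope for every preorder $\tau$ of size $n$.

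\subsection{A counterexample}
For a polynomial $f(x)=1+f_1x+f_2x^2+\cdots=\prod_i(1+\lambda_ix)$, let $p_k(f)=\sum_i\lambda_i^k$. Thus $p_1=f_1$, $p_2=f_1^2-2f_2$ and $p_3=f_1^3-3f_1f_2+3f_3$.

\begin{lemma} \label{lem:graph}
Let $f$ enumerate by size the independent sets of a graph with vertex degrees $d_1,\dots,d_N$ and $T$ triangles. Then
\[ p_1(f)=N,\quad p_2(f)=\sum_i(1+d_i),\quad p_3(f)=\sum_i\Big(1+3d_i+3\binom{d_i}2\Big)-3T. \]
Consequently, $p_1(f)\,p_3(f)\ge p_2(f)^2$.
\end{lemma}

\begin{proof}
If the graph has $m$ edges, inclusion-exclusion gives $f_2=\binom N2-m$ and $f_3=\binom N3-m(N-2)+\sum_i\binom{d_i}2-T$. The three formulas follow. Since $3T\le\sum_i\binom{d_i}2$, we have $p_3(f)\ge\sum_i(1+d_i)^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}(b)]
Let $\tau$ be the poset of the $57$ points and $57$ lines of the projective plane of order $7$, in which a point lies below the lines through it. Its Hasse diagram $H$ is $8$-regular, has $456$ edges and has no $4$-cycles.

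Only vectors $\ba\in\{0,1,2\}^E$ contribute to \eqref{eq:h}. Recording the sets $A$ and $B$ on which $\ba$ equals $2$ and $0$, we get
\[ h(\tau,t)=\sum_j\gamma_jt^j(1+t)^{114-2j}, \]
where $\gamma_j$ counts the pairs of disjoint $j$-sets $A,B$ with $|A\cap I|\le|B\cap I|$ for all ideals $I$. By Hall's theorem, this condition says that some bijection $A\to B$ sends every element to a smaller one. Hence, as observed in \cite{Tha26a,Zho26}, $\gamma_j$ is the number of $2j$-element vertex sets of $H$ which admit a perfect matching.

For $j\le2$ this perfect matching is unique. For $j=3$ it is unique unless the set spans a hexagon, in which case there are exactly two. The hexagons correspond to the $57\cdot56\cdot49/6=26068$ triples of noncollinear points. Matchings are the independent sets of the line graph of $H$, which has $456$ vertices, is $14$-regular and has $114\binom83=6384$ triangles. For $\gamma(x)=\sum_j\gamma_jx^j$, Lemma~\ref{lem:graph} therefore gives $p_1(\gamma)=456$, $p_2(\gamma)=6840$ and
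\[ p_3(\gamma)=456\cdot316-3\cdot6384-3\cdot26068=46740. \]

Suppose that a flag complex of dimension $113$ has $h$-polynomial $h(\tau,t)$, and write $\gamma(x)=\prod_{i=1}^{57}(1+\lambda_ix)$. The enumerator of its faces by size is
\[ f(x)=(1+x)^{114}\,h\Big(\tau,\frac x{1+x}\Big)=\prod_{i=1}^{57}\big(1+(4+\lambda_i)x+(4+\lambda_i)x^2\big). \]
The polynomial $1+\mu x+\mu x^2$ has $p_1=\mu$, $p_2=\mu^2-2\mu$ and $p_3=\mu^3-3\mu^2$. Hence
\begin{align*}
p_1(f)&=p_1(\gamma)+4\cdot57=12\cdot57,\\
p_2(f)&=p_2(\gamma)+6p_1(\gamma)+8\cdot57=176\cdot57,\\
p_3(f)&=p_3(\gamma)+9p_2(\gamma)+24p_1(\gamma)+16\cdot57=2108\cdot57.
\end{align*}
Since $12\cdot2108=25296<30976=176^2$, this contradicts Lemma~\ref{lem:graph}.
\end{proof}

\subsection{Crown-free preorders}
A \emph{crown} is a poset on $2k\ge6$ elements $e_i,f_i$, indexed by $i\in\ZZ/k\ZZ$, whose only strict relations are $f_i<e_i$ and $f_{i+1}<e_i$. A preorder is \emph{crown-free} if no subset of $E$ induces a crown. This class includes all arbors, all preorders of width at most two and all preorders of size at most five. For chains, the following result was obtained in \cite{Ath26}.

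\begin{theorem} \label{thm:flag}
If $\tau$ is a crown-free preorder of size $n$, then $h(\tau,t)$ is the $h$-polynomial of an $n$-dimensional flag simplicial polytope.
\end{theorem}

Let $\widehat E=E\sqcup\{0\}$. Call $(e,f)\in\widehat E\times\widehat E$ an \emph{arc} if $e=0$, or $f=0$, or $f\le e$ in $\tau$, and let $\aA$ be the set of arcs. We use two known results.

The first concerns the root polytope $R$, the convex hull of the points $(\be_e,\be_f)\in\RR^{\widehat E}\times\RR^{\widehat E}$ for $(e,f)\in\aA$. It has dimension $2n$ and satisfies $h^\ast(R,t)=h(\tau,t)$ \cite[Theorem~1.2 and Section~4.3]{DHLTW26}; see also \cite{KP17,OT20}.

The second \cite{AF84,HKS85} concerns $0/1$ matrices in which no submatrix is the vertex-edge incidence matrix of a cycle of length at least three. The rows and columns of such a matrix can be permuted so that $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ does not occur as a submatrix. Our use of such an ordering follows \cite{HKS85} and the quadratic Gr\"obner bases of \cite{OH99}.

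\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Consider the $E\times E$ matrix with a one in position $(e,f)$ exactly when $f\le e$. Suppose that rows $e_i$ and columns $f_i$, for $i\in\ZZ/k\ZZ$ with $k\ge3$, satisfy $f_j\le e_i\Leftrightarrow j\in\{i,i+1\}$. By transitivity the $e_i$ are pairwise incomparable, and so are the $f_i$. Moreover $e_i\le f_j$ is impossible, since it would give $e_i\le e_j$ and $e_i\le e_{j-1}$. These elements would thus induce a crown. Hence the second result applies. Placing $0$ last, we obtain bijections $r,s:\widehat E\to\{1,\dots,n+1\}$ with $r(0)=s(0)=n+1$ and the following property: if $r(e)<r(e')$, $s(f)<s(f')$ and $(e,f),(e,f'),(e',f)$ are arcs, then so is $(e',f')$.

Call two off-diagonal arcs \emph{incompatible} if they have one of the forms
\begin{itemize}
\item[(i)] $(e,f)$ and $(f,g)$, with $f\in E$;
\item[(ii)] $(e,f')$ and $(e',f)$, with $r(e)<r(e')$, $s(f)<s(f')$ and $(e,f)\in\aA$.
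\end{itemize}
Let $\Delta$ be the flag complex of all sets of pairwise compatible off-diagonal arcs. Give diagonal arcs cost zero and an off-diagonal arc the cost $c(e,f)=1-\varepsilon r(e)s(f)$, where $\varepsilon>0$ is so small that these costs exceed $1/2$. By a \emph{matrix} we now mean a function $M:\aA\to\RR_{\ge0}$. Its cost is $\sum_{a\in\aA}c(a)M(a)$ and its \emph{boundary} is $\partial M=\sum M(e,f)(\be_e-\be_f)\in\RR^E$, where here $\be_0=0$.

Suppose that $M$ is positive on two incompatible arcs. We may move a small amount from them to the arcs $(e,g),(f,f)$ in case (i), or to the arcs $(e,f),(e',f')$ in case (ii). This preserves all row and column sums, hence $\partial M$. It also lowers the cost: either a new arc is diagonal, or the saving per unit is $\varepsilon(r(e')-r(e))(s(f')-s(f))>0$.

We claim that each $\bx\in\RR^E$ is the boundary of exactly one matrix $M_\bx$ supported on a face of $\Delta$, and that $M_\bx$ is integral if $\bx$ is. Among the matrices with zero diagonal and boundary $\bx$ there is a cheapest one, and by the moves above its support is a face. Conversely, let $M$ be supported on a face with $\partial M=\bx$. By (i), row $e\in E$ has sum $\max(x_e,0)$ and column $e$ has sum $\max(-x_e,0)$. Read the entries row by row, in the orders given by $r$ and $s$. For an arc $(e,f)$ with $e,f\in E$, condition (ii) forbids positive entries both later in row $e$ and later in column $f$. So $M(e,f)$ is the smaller of the amounts still missing from these two sums. The entries $M(e,0)$ and $M(0,f)$ are the last ones in row $e$ and column $f$, and are determined as well. This proves the claim, and shows that $M_\bx$ is the unique cheapest matrix with zero diagonal and boundary $\bx$.

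Let $\Pi\subset\RR^E$ be the convex hull of the points $(\be_e-\be_f)/c(e,f)$, for off-diagonal arcs $(e,f)$. It contains the origin in its interior. Convex combinations of these points correspond to matrices with zero diagonal and cost one, and $\bx$ lies on the boundary of $\Pi$ exactly when $M_\bx$ has cost one. Thus a convex combination lies on the boundary of $\Pi$ if and only if its support is a face of $\Delta$, and each boundary point has only one such expression. It follows that $\Pi$ is an $n$-dimensional simplicial polytope with boundary complex $\Delta$.

Finally, a lattice point of $mR$ is an integral vector of row and column sums of some matrix with total sum $m$. These sums determine the boundary $\bx\in\ZZ^E$. A cheapest matrix with these sums equals $M_\bx$ plus a diagonal matrix, and the latter is then uniquely determined and integral. So the lattice points of $mR$ are in bijection with the integral matrices of total sum $m$ whose off-diagonal support is a face of $\Delta$. As there are $n+1$ diagonal arcs,
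\[ \sum_{m\ge0}\Ehr(R,m)t^m=\frac1{(1-t)^{n+1}}\sum_{F\in\Delta}\Big(\frac t{1-t}\Big)^{|F|}=\frac{h(\Delta,t)}{(1-t)^{2n+1}}. \]
Hence $h(\Delta,t)=h^\ast(R,t)=h(\tau,t)$.
\end{proof}

\section{Reflexive polytopes}
\label{sec:reflexive}

This section proves Theorem~\ref{thm:true}(c). The reflexive polytope $\rR^\vee_\tau$ is the convex hull of the vectors $-\be_e$ for $e\in E$ and the indicator vectors $\one_I$ of the nonempty ideals $I$ of $\tau$. For posets, the result can be deduced from \cite{HMT15}. We combine Stanley's transfer map \cite{Sta86} with the Minkowski functional of $\rR^\vee_\tau$, which is also the tool of \cite{Luo26}.

\begin{proposition} \label{prop:polar}
Let $\mathcal V$ be the poset of vertices of $\tau$. For $g\in\NN^{\mathcal V}$, let $m(g)$ be the largest sum of $g$ along a chain of $\mathcal V$. Then
\[ h^\ast(\rR^\vee_\tau,t)=\sum_{g\in\NN^{\mathcal V}}t^{m(g)}\prod_{V:\,g_V>0}(1-t^{|V|}). \]
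\end{proposition}

\begin{proof}
Let $\nu(\bx)$ be the least $\lambda\ge0$ with $\bx\in\lambda\rR^\vee_\tau$. It is the minimum of $\sum_I\lambda_I+|\mu|$ over all expressions $\bx=\sum_I\lambda_I\one_I-\mu$ with $\lambda_I\ge0$ and $\mu\in\RR^E_{\ge0}$. The vectors $f=\sum_I\lambda_I\one_I$ are the nonnegative order-reversing functions on $E$. For a given $f$, the least value of $\sum_I\lambda_I$ is $\max f$, attained by using the level sets of $f$. Hence
\[ \nu(\bx)=\max f+|f-\bx|,\qquad\text{where}\quad f_e=\max\big(0,\max_{e'\ge e}x_{e'}\big), \]
because this $f$ is the smallest nonnegative order-reversing function with $f\ge\bx$. In particular $\nu$ is integral on $\ZZ^E$, so that $h^\ast(\rR^\vee_\tau,t)=(1-t)^n\sum_{\bx\in\ZZ^E}t^{\nu(\bx)}$.

View $f$ as a function on $\mathcal V$ and set $g_V=f_V-\max(0,\max_{V'\succ V}f_{V'})$. This is a bijection from the order-reversing functions $\mathcal V\to\NN$ to $\NN^{\mathcal V}$: one recovers $f_V$ as the largest sum of $g$ along a chain with least element $V$. Thus $\max f=m(g)$. The points $\bx$ giving rise to $f$ are the points $f-\mu$ for which $\mu\in\NN^E$ has a zero coordinate in every vertex $V$ with $g_V>0$. The sum of $t^{|\mu|}$ over these $\mu$ is $(1-t)^{-n}\prod_{g_V>0}(1-t^{|V|})$, and the formula follows.
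\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}(c)]
The formula of Proposition~\ref{prop:polar} depends only on the sizes of the vertices and on which pairs of them are comparable. These data are the same for $\tau$ and $\tau^\ast$.
\end{proof}

\section{The $M$-triangle}
\label{sec:M}

This section proves Theorems~\ref{thm:true}(d) and~\ref{thm:false}(c). For a graded poset $P$ with rank function $\rho$ and M\"obius function $\mu$, the \emph{$M$-triangle} and its \emph{transmutation} are
\[ M_P(x,y)=\sum_{a\le b}\mu(a,b)\,x^{\rho(a)}y^{\rho(b)},\qquad\overline M_P(x,y)=M_P\Big(\frac{1-y}{1-xy},\,1-xy\Big). \]
Intervals of $P_\tau$ are products of chains, so $M_{P_\tau}(x,y)=\sum_{\bb\in P_\tau}(xy)^{|\bb|}(1-1/x)^{|\supp(\bb)|}$. Therefore
\begin{equation} \label{eq:Mbar}
\overline M_{P_\tau}(x,y)=\sum_{\bb\in P_\tau}(1-y)^{|\bb|-|\supp(\bb)|}\,(xy-y)^{|\supp(\bb)|}.
\end{equation}

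\begin{proposition} \label{prop:M}
For every preorder $\tau$,
\[ \overline M_{P_\tau}(x,y)=\Big\langle\frac{(1+z)(1+xyz)}{1+yz}\Big\rangle_\tau. \]
\end{proposition}

\begin{proof}
The sum \eqref{eq:Mbar} is the left-hand side of \eqref{eq:transfer} for
\[ F(z)=1+\frac{(xy-y)z}{1-(1-y)z}=\frac{1-z+xyz}{1-z+yz}, \]
and $F(z/(1+z))=(1+xyz)/(1+yz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}(d)]
The polynomial
\[ H(\alpha,\beta,\delta)=\langle(1+\alpha z)(1+\beta z)/(1+\delta z)\rangle_\tau \]
is symmetric in $\alpha,\beta$ and homogeneous of degree $n$. By Proposition~\ref{prop:M}, $\overline M_{P_\tau}(x,y)=H(1,xy,y)$. Hence
\[ (xy)^n\,\overline M_{P_\tau}(1/x,1/y)=H(xy,1,x)=H(1,xy,x)=\overline M_{P_\tau}(y,x). \qedhere \]
\end{proof}

Conjecture~8.1 of \cite{AC26} asks for a graded lattice of rank $n$ with $M$-triangle $\overline M_{P_\tau}$ and with the same zeta polynomial as $P_\tau$. The first requirement already fails for our running example.

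\begin{proof}[Proof of Theorem~\ref{thm:false}(c)]
The twelve elements of $P_{\tau_0}$ are the points of $\NN^3$ with $b_1,b_2\le1$ and $b_1+b_2+b_3\le3$. By \eqref{eq:Mbar},
\[ \overline M_{P_{\tau_0}}=1+y(x-1)(5-3y+y^2)+y^2(x-1)^2(5-2y)+y^3(x-1)^3. \]
The coefficients of $xy$, $x^2y^2$ and $xy^2$ are $5$, $5$ and $-13$. A graded lattice with this $M$-triangle would have five atoms, five elements of rank two and thirteen cover relations between them. Let the elements of rank two cover $k_1,\dots,k_5$ atoms. In a lattice, two atoms have at most one common cover, so $\sum_i\binom{k_i}2\le\binom52=10$. On the other hand, $\binom k2\ge2k-3$ for every integer $k$, so $\sum_i\binom{k_i}2\ge26-15=11$. This is a contradiction.
\end{proof}

The lattice property is essential to this argument, and we leave the following weaker problem open.

\begin{question}
Is there, for every preorder $\tau$, a graded poset with a minimum and a maximum element whose zeta polynomial is $\zZ(P_\tau,t)$ and whose $M$-triangle is $\overline M_{P_\tau}$?
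\end{question}

\end{document}
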